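\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Ly}{Ly}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Higher Auslander algebras beyond the coprime case]{Replicated algebras and higher Auslander algebras of type $\mathbb{A}$ beyond the coprime case}
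\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\gcd(n,d)=1$, Xing proved that the higher Auslander algebra $A_{n+1}^d$ is derived equivalent to an $nd$-representation finite replicated algebra. We extend Xing's tilting complex to all $n$ and $d$. Its endomorphism algebra is an explicit idempotent subalgebra of a replicated algebra. It always has global dimension $nd$, and it is $nd$-representation finite exactly in the coprime case. We show that the derived category of $A_{n+1}^d$ is glued from that of a replicated algebra and a semisimple category, and we give obstructions which apply to arbitrary derived equivalences. We also determine all $n$ and $d$ for which the standard $d\Z$-cluster tilting subcategory contains a $2d\Z$-cluster tilting subcategory. This yields $2d$-representation finite algebras derived equivalent to $A_{n+1}^d$ for infinitely many non-coprime pairs.
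\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Iyama's higher Auslander--Reiten theory, the role of the representation finite hereditary algebras is played by the $m$-representation finite algebras, that is, the algebras of global dimension at most $m$ with an $m$-cluster tilting module \cite{Iya11,IO11}. The derived category of such an algebra has an $m\Z$-cluster tilting subcategory. The basic examples are the higher Auslander algebras $A=A_{n+1}^d$ of type $\mathbb{A}$. They are $d$-representation finite, and they are related to cyclic polytopes \cite{OT12} and to Fukaya categories \cite{DJL21}. We write $\cU\subset\Db(A)$ for the associated $d\Z$-cluster tilting subcategory and $\nu$ for the Nakayama functor.

The integer $m$ is not a derived invariant. The indecomposable projective $A$-modules $P_\ell$ are indexed by the lattice paths $\ell$ in a $(d\times n)$-rectangle. Xing \cite[Theorem 4.5]{Xin25} proved that if $\gcd(n,d)=1$, then the sum of the objects $\nu^iP_\ell$, with $\ell$ a rational Dyck path and $1\le i\le n+d$, is a tilting complex. Its endomorphism algebra $B$ is an $(n+d)$-replicated algebra. Moreover $B$ is \emph{$2$-subhomogeneous $nd$-representation finite}, which means that $\gldim B=nd$ and that $B\oplus DB$ is an $nd$-cluster tilting module. Pan \cite{Pan26} used this complex to prove a conjecture of Chapoton, Ladkani and Rognerud. Pan also showed that the same sum generates $\Db(A)$ for all $n$ and $d$, but is tilting only in the coprime case \cite[Corollary 6.7]{Pan26}. For the general relation between replicated algebras and the fractionally Calabi--Yau property, see \cite{CIM26}.

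Our first result removes the coprimality hypothesis from the construction. The group $\Z/(n+d)\Z$ acts on lattice paths by rotation. Let $o(\ell)$ be the size of the orbit of $\ell$, and let $\Min_{d,n}$ consist of the lexicographically least Dyck path of each orbit. The number of orbits of size $n+d$ is
\[
\Ly(d,n)=\frac1{n+d}\sum_{e\mid\gcd(n,d)}\mu(e)\binom{(n+d)/e}{d/e},
\]
where $\mu$ is the M\"obius function.

\begin{Thm}[Sections \ref{sec_tilting} and \ref{sec_endo}]\label{thm_main}
For all $n\ge2$ and $d\ge1$, the object
\[
T=\bigoplus_{\ell\in\Min_{d,n}}\ \bigoplus_{t=0}^{o(\ell)-1}\nu^{-t}P_\ell
\]
is a tilting complex over $A=A_{n+1}^d$. Put $B=\End(T)$ and $B_0=\End(\bigoplus_{\ell\in\Min_{d,n}}P_\ell)$.
\begin{itemize}
\item[(i)] $B\cong\varepsilon B_0^{(n+d)}\varepsilon$, where the idempotent $\varepsilon$ keeps the copies $0,\dots,o(\ell)-1$ of the vertex $\ell$.
\item[(ii)] $\gldim B=nd$, and $\cU_{nd}(T)$ is an $nd$-cluster tilting subcategory of $\Db(A)$.
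\item[(iii)] Let $0<j<nd$. If $j=nd/e$ for a common divisor $e$ of $n$ and $d$, then $\dim\Ext^j_B(DB,B)=\Ly(d/e,n/e)$. Otherwise $\Ext^j_B(DB,B)=0$.
\item[(iv)] $B$ is $nd$-representation finite if and only if $\gcd(n,d)=1$. In that case it is $2$-subhomogeneous.
\end{itemize}
\end{Thm}

For coprime $n$ and $d$, the complex $\nu^{n+d}T$ is the one in \cite{Xin25}, and we obtain a new proof of Xing's theorem. In general $\nu^{n+d}T$ is a direct summand of the generator in \cite{Pan26}. The next theorem says that the short orbits contribute only a semisimple category, and that no other choice of projective module avoids them.

\begin{Thm}[Section \ref{sec_residual}]\label{thm_residual}
Let $P'$ be the sum of the $P_\ell$ with $\ell\in\Min_{d,n}$ and $o(\ell)=n+d$, and put $C=\End(P')$.
\begin{itemize}
\item[(i)] There is a semiorthogonal decomposition
\[
\Db(A)=\big\langle \Db(k^\rho),\ \Db(C^{(n+d)})\big\rangle,\qquad \rho=\tbinom{n+d}{d}-(n+d)\Ly(d,n),
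\]
whose second component has the tilting object $\bigoplus_{t=0}^{n+d-1}\nu^{-t}P'$.
\item[(ii)] If $Q$ is projective and $S=\bigoplus_{i=1}^{n+d}\nu^iQ$ satisfies $\Hom(S,S[j])=0$ for all $j>0$, then $|Q|\le\Ly(d,n)=|P'|$. In particular, a tilting complex of the form $S$ exists if and only if $\gcd(n,d)=1$.
\end{itemize}
\end{Thm}

Both theorems are modelled on the case of Grassmannians. Up to conventions, $\Min_{d,n}$ is Fonarev's set of minimal upper triangular diagrams \cite[Definition 3.3]{Fon13}. Fonarev used these diagrams and their orbit lengths to define a Lefschetz exceptional collection on a Grassmannian, and conjectured that it is full. Kuznetsov and Smirnov \cite{KS20} conjectured that its residual category is generated by a completely orthogonal exceptional collection. We prove the analogous statements for $A$, and claim nothing about Grassmannians. Our method is to join $T$ to $A$ by a family of exceptional sequences depending on real parameters.

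The following obstructions make no assumption on the shape of the tilting complex.

\begin{Thm}[Section \ref{sec_obstruction}]\label{thm_obstruction}
Let $A=A_{n+1}^d$.
\begin{itemize}
\item[(i)] If $\Db(A)$ has an $m\Z$-cluster tilting subcategory, then $m$ divides $nd$. If moreover $n$ and $d$ are even, then $m$ divides $nd/2$.
\item[(ii)] If $A$ is derived equivalent to an $nd$-representation finite algebra, then $\gcd(n,d)$ is odd and $n+d$ divides $\binom{n+d}{d}$.
\item[(iii)] Suppose that $n$ or $d$ is a prime or a power of $2$. Then $A$ is derived equivalent to an $nd$-representation finite algebra if and only if $\gcd(n,d)=1$.
\end{itemize}
\end{Thm}

We expect the equivalence in (iii) to hold for all $n$ and $d$, but we have not proved this. The smallest case left open is $\{n,d\}=\{6,15\}$.

These obstructions suggest looking at values of $m$ other than $nd$. For $m=2d$ we obtain a complete answer inside $\cU$, where Xing's complex also lies.

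\begin{Thm}[Section \ref{sec_2d}]\label{thm_2d}
The following are equivalent for $A=A_{n+1}^d$.
\begin{itemize}
\item[(i)] $\cU$ contains a $2d\Z$-cluster tilting subcategory of $\Db(A)$.
\item[(ii)] $\cU$ contains a tilting complex whose endomorphism algebra is $2d$-representation finite.
\item[(iii)] $n$ is even, and $\lfloor n/e\rfloor$ is even for every positive divisor $e$ of $d+1+n/2$.
\end{itemize}
In this case the algebra in {\rm(ii)} can be chosen to be $2$-subhomogeneous.
\end{Thm}

For $n=2$, condition (iii) says that $d$ is odd, which is Xing's hypothesis. For each even $n\ge4$ it holds for infinitely many $d$ with $\gcd(n,d)>1$. For example, $A_5^4$ is derived equivalent to an $8$-representation finite algebra, and to no $m$-representation finite algebra with $m>8$. The proof combines the correspondence of Oppermann and Thomas \cite{OT12} with a criterion for a cyclic polytope to have a rotation invariant triangulation.

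\section{Preliminaries}

\subsection{Conventions and notations}
We fix integers $n\ge2$ and $d\ge1$ and put $N=n+d$. Algebras and right modules are finite dimensional over an arbitrary field $k$, and $D=\Hom_k(-,k)$. The number of isomorphism classes of indecomposable summands of $X$ is $|X|$. In a triangulated category we write $\Hom^*(X,Y)=\bigoplus_j\Hom(X,Y[j])$.

In this section $\Lambda$ is an algebra of finite global dimension. The Nakayama functor $\nu$ is a Serre functor of $\Db(\Lambda)$. We put $\nu_m=\nu[-m]$ and $\cU_m(X)=\add\{\nu_m^iX\mid i\in\Z\}$. If $T$ is a tilting complex and $B=\End(T)$, then $|T|=|\Lambda|$, and the equivalence of \cite{Ric89} sends $T$ to $B$ and $\nu T$ to $DB$. Since $\gldim B$ is finite,
\begin{equation}\label{eq_gldim}
\gldim B=\max\{j\mid\Hom(\nu T,T[j])\ne0\}.
\end{equation}

As in \cite{Xin25}, the replicated algebra $C^{(N)}$ consists of $N$ copies of $C$, which we number $0,\dots,N-1$, and a copy of the bimodule $DC$ from copy $t+1$ to copy $t$ for each $t$. The product of two copies of $DC$ is zero.

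\subsection{Cluster tilting subcategories}
A functorially finite subcategory $\cV\subset\Db(\Lambda)$ is \emph{$m$-cluster tilting} if
\[
\cV=\{X\mid\Hom(\cV,X[j])=0,\ 0<j<m\}=\{X\mid\Hom(X,\cV[j])=0,\ 0<j<m\}.
\]
Then $\Db(\Lambda)=\cV*\cV[1]*\dots*\cV[m-1]$ and $\nu_m\cV=\cV$ by \cite[Theorem 3.1, Proposition 3.4]{IY08}. We call $\cV$ \emph{$m\Z$-cluster tilting} if also $\cV[m]=\cV$. In that case $\nu\cV=\cV$, and $\Hom(\cV,\cV[j])=0$ unless $m\mid j$.

\begin{Prop}\label{prop_known}
Let $T\in\Db(\Lambda)$ be a tilting complex such that $B=\End(T)$ has global dimension at most $m$.
\begin{itemize}
\item[(i)] If $\gldim\Lambda<m$, then $\cU_m(T)$ is $m$-cluster tilting.
\item[(ii)] If $B$ is $m$-representation finite, then $\cU_m(T)$ is $m\Z$-cluster tilting, and its indecomposable objects form exactly $|\Lambda|$ orbits under $\nu_m$.
\item[(iii)] If $\gldim B=m$ and $\nu_m^{-1}X\in\add\nu T$ for every indecomposable summand $X$ of $T$ with $X\notin\add\nu T$, then $B$ is $2$-subhomogeneous $m$-representation finite.
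\end{itemize}
\end{Prop}
\begin{proof}
Part (i) is a case of \cite[Theorem 1.23]{Iya11}. Part (iii) is \cite[Proposition 3.4]{Xin25}, a consequence of \cite[Theorem 3.1]{IO11}. For the first claim of (ii) see \cite{Iya11} or \cite[Section 2.2]{Xin25}. Finally, $\nu_m^{-1}$ preserves the complexes of $B$-modules with cohomology in degrees $\le0$. Hence $\Hom(\nu_m^{-i}B,B)\cong D\Hom(B,\nu_m^{1-i}B[m])=0$ for $i>0$, and distinct indecomposable projectives lie in distinct orbits.
\end{proof}

\begin{Lem}\label{lem_AR}
Let $\cV$ be $m\Z$-cluster tilting. Let $h$ be an integer valued function on its indecomposable objects such that $h(X)<h(Y)$ whenever there is a nonzero radical morphism $X\to Y$. For $X\in\cV$ indecomposable, let $\mathcal W$ consist of the indecomposables $Y\in\cV$ with $h(\nu_mX)<h(Y)<h(X)$. Then $\thick\langle\mathcal W,X\rangle=\thick\langle\mathcal W,\nu_mX\rangle$.
\end{Lem}
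\begin{proof}
By \cite[Theorem 3.10]{IY08} there is an Auslander--Reiten $(m+2)$-angle ending in $X$. It consists of triangles
\[
X_{i+1}\xrightarrow{b_{i+1}}C_i\xrightarrow{a_i}X_i\to X_{i+1}[1]\qquad(0\le i<m)
\]
with $X_0=X$, $X_m=\nu_mX$ and $C_i\in\cV$, in which each $a_i$ is right minimal and each $b_{i+1}$ is left minimal. In particular all these maps are radical. It suffices to show that every indecomposable summand $Y$ of $C_i$ lies in $\mathcal W$.

By minimality, $a_i$ is nonzero on $Y$. For $i\ge1$ we have $X_{i-1}[-1]\in\cV[-i]*\dots*\cV[-1]$, so $\Hom(Y,X_{i-1}[-1])=0$. Hence $b_ia_i$ restricts to a nonzero radical map $Y\to C_{i-1}$. Induction on $i$ gives $h(Y)<h(X)$. Dually, $h(\nu_mX)<h(Y)$.
\end{proof}

\subsection{Exceptional sequences}
Let $\mathcal T$ be a thick subcategory of $\Db(\Lambda)$. A sequence $\cE=(E_1,\dots,E_s)$ in $\mathcal T$ is \emph{exceptional} if $\Hom^*(E_i,E_i)=k$ and $\Hom^*(E_i,E_j)=0$ for $i>j$. It is \emph{full} if $\thick\cE=\mathcal T$. Put $\cE^\perp=\{Y\mid\Hom^*(\cE,Y)=0\}$, and define ${}^\perp\cE$ dually. By \cite{Bon89}, an exceptional sequence gives a semiorthogonal decomposition $\mathcal T=\langle\cE^\perp,\thick\cE\rangle$, and $\cE^\perp\to\mathcal T/\thick\cE$ is an equivalence. We need three standard consequences.

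\begin{Lem}\label{lem_exc}
Let $\cE$ and $\cE'$ be exceptional sequences in $\mathcal T$.
\begin{itemize}
\item[(i)] If $\cF$ is a subsequence of $\cE$, then the other terms of $\cE$, in their given order, form an exceptional sequence in $\mathcal T/\thick\cF$. It is full if and only if $\cE$ is full.
\item[(ii)] If $\cE=(\cF_1,X,\cF_2)$ is full and $\cE'=(\cF_1,X',\cF_2)$, then $X'$ is a shift of $X$.
\item[(iii)] If $\cE$ is full, and $\cE$ and $\cE'$ become equal after one term is deleted from each, then $\cE'$ is full.
\end{itemize}
\end{Lem}
\begin{proof}
For (i), move the other terms to the left of $\cF$ by left mutations through terms of $\cF$. This produces an exceptional sequence in $\cF^\perp$ and does not change the images in the quotient.

In a category generated by one exceptional object, every exceptional object is a shift of it. For (ii), apply this to ${}^\perp\cF_1\cap\cF_2^\perp=\thick X$. For (iii), apply it to the quotient by the common terms and use (i).
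\end{proof}

\section{A derived equivalence for all higher Auslander algebras of type $\mathbb{A}$}

\subsection{Higher Auslander algebras and lattice paths}
We write a lattice path as a word, with $0$ for a horizontal step and $1$ for a vertical step. A word $u$ has length $|u|$ and contains $|u|_0$ zeros and $|u|_1$ ones. Positions are numbered from $1$. Let $L_{d,n}$ be the set of words with $d$ zeros and $n$ ones. The rotation $r$ moves the first letter of a word to the end. For words $u,u'$ with the same numbers of zeros and of ones, we write $u\le u'$ if for each $i$ the $i$-th zero of $u$ comes no later than the $i$-th zero of $u'$.

From now on $A=A_{n+1}^d$. It has global dimension $d$, and the indecomposable summands $M_p$ of its $d$-cluster tilting module are indexed by $p\in L_{d+1,n}$. Thus $\cU=\add\{M_p[jd]\mid p\in L_{d+1,n},\ j\in\Z\}$. Parts (i)--(iii) below come from \cite[Section 3]{OT12}, in the notation of \cite[Sections 4.1 and 4.2]{Xin25}. For (iv) see \cite{DJL21}.

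\begin{Prop}\label{prop_A}
Let $p,q\in L_{d+1,n}$ have their zeros at $x_0<\dots<x_d$ and $y_0<\dots<y_d$ respectively.
\begin{itemize}
\item[(i)] $\Hom(M_p,M_q)\cong k$ if $x_0\le y_0<x_1\le y_1<\dots<x_d\le y_d$, and it is zero otherwise.
\item[(ii)] For $j>0$, we have $\Ext^j(M_p,M_q)\cong k$ if $j=d$ and $y_0<x_0\le y_1<x_1\le\dots\le y_d<x_d$, and it is zero otherwise.
\item[(iii)] The indecomposable projective modules are $P_\ell=M_{0\ell}$ for $\ell\in L_{d,n}$. We have $\nu M_p\cong M_{rp}$ if $p$ begins with $0$, and $\nu M_p\cong M_{rp}[d]$ otherwise.
\item[(iv)] $\nu^{N+1}\cong[nd]$.
\end{itemize}
\end{Prop}

In particular $|A|=\binom Nd$, and $\Hom(P_\ell,P_{\ell'})\ne0$ implies $\ell\le\ell'$.

\begin{Lem}\label{lem_hom}
Let $uv,\ell'\in L_{d,n}$ with $u$ and $v$ nonempty.
\begin{itemize}
\item[(i)] If $\Hom^*(\nu^{|u|}P_{uv},P_{\ell'})\ne0$, then $\ell'=v'u'$ with $u'\le u$ and $v\le v'$.
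\item[(ii)] $\Hom^*(\nu^{|u|}P_{uv},P_{vu})$ is one dimensional and lies in degree $d|u|_1$.
\end{itemize}
\end{Lem}
\begin{proof}
By Proposition \ref{prop_A}(iii), $\nu^{|u|+1}P_{uv}\cong M_{v0u}[d|u|_1]$. Serre duality shows that $\Hom(\nu^{|u|}P_{uv},P_{\ell'}[j])$ is zero for $j\ne d|u|_1$, and is dual to $\Hom(M_{0\ell'},M_{v0u})$ for $j=d|u|_1$.

Put $c=|v|_0$. Let the zeros of $\ell'$ be at $a_1<\dots<a_d$ and those of $vu$ at $b_1<\dots<b_d$. The zeros of $0\ell'$ and of $v0u$ are at
\[
x=(1,a_1+1,\dots,a_d+1),\qquad y=(b_1,\dots,b_c,|v|+1,b_{c+1}+1,\dots,b_d+1).
\]
Suppose that the inequalities of Proposition \ref{prop_A}(i) hold. Those involving $y_c=|v|+1$ say that exactly $c$ of the $a_i$ are at most $|v|$. For $1\le i\le c$, the inequality $y_{i-1}<x_i$ gives $b_i\le a_i$. For $i>c$, the inequality $x_i\le y_i$ gives $a_i\le b_i$. This proves (i). If $a_i=b_i$ for all $i$, then all the inequalities hold, which proves (ii).
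\end{proof}

\subsection{Minimal Dyck paths}
For a word $u=u_1u_2\cdots$ put $\lambda(u)=\sum_ju_j2^{-j}\in[0,1)$. If $u\le u'$ and $u\ne u'$, then $u$ has a zero at the first position where the two words differ, so $\lambda(u)<\lambda(u')$. Define
\[
\Phi(\ell)=\sum_{j=1}^N\ell_j\,(N-j+2^{-j})\qquad(\ell\in L_{d,n}).
\]
The fractional part of $\Phi(\ell)$ is $\lambda(\ell)$, so $\Phi$ is injective. The coefficients decrease with $j$, so $\ell\le\ell'$ implies $\Phi(\ell)\le\Phi(\ell')$. For $uv\in L_{d,n}$ put $\delta(u,v)=\Phi(uv)-\Phi(vu)$. Using $|v||u|_1-|u||v|_1=d|u|_1-n|u|_0$, we find
\begin{equation}\label{eq_delta}
\delta(u,v)=\big(d|u|_1-n|u|_0\big)+(1-2^{-|v|})\lambda(u)-(1-2^{-|u|})\lambda(v).
\end{equation}
The next lemma can be read off from this formula.

\begin{Lem}\label{lem_delta}
Let $uv\in L_{d,n}$ with $u$ and $v$ nonempty, and let $u'\le u$ and $v\le v'$. Then $\delta(u',v')\le\delta(u,v)$, with equality only if $u'=u$ and $v'=v$.\qed
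\end{Lem}

\begin{Def}
A path $\ell\in L_{d,n}$ is \emph{minimal} if it minimizes $\Phi$ on its $r$-orbit. The set of minimal paths is $\Min_{d,n}$. A path $\ell$ is \emph{periodic} if the size $o(\ell)$ of its orbit is less than $N$.
\end{Def}

This agrees with the description in the introduction. Indeed, $\ell$ is a Dyck path, in the sense that it stays weakly below the diagonal, if and only if $d|u|_1\le n|u|_0$ for all prefixes $u$. The first term of \eqref{eq_delta} is $\lfloor\Phi(uv)\rfloor-\lfloor\Phi(vu)\rfloor$. So the Dyck paths are the paths which minimize $\lfloor\Phi\rfloor$ on their orbit, and $\lambda$ orders them lexicographically. If $\gcd(n,d)=1$, then $d|u|_1\ne n|u|_0$ for $0<|u|<N$. In that case no path is periodic and every Dyck path is minimal.

\begin{Prop}\label{prop_minimal}
Let $\ell,\ell'\in\Min_{d,n}$ and $0<t<N$. Then $\Hom(\nu^tP_\ell,P_{\ell'}[j])\cong k$ if $\ell=\ell'$, $o(\ell)\mid t$ and $j=ndt/N$. It is zero in all other cases.
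\end{Prop}
\begin{proof}
Write $\ell=uv$ with $|u|=t$, and suppose that the space is nonzero. Then $\ell'=v'u'$ as in Lemma \ref{lem_hom}(i). Minimality of $\ell$ and $\ell'$ gives $\delta(u,v)\le0\le\delta(u',v')$. By Lemma \ref{lem_delta} we get $\ell'=vu$ and $\delta(u,v)=0$. As $\Phi$ is injective, $\ell=r^t\ell=\ell'$. When $r^t\ell=\ell$ we have $|u|_1=nt/N$, so Lemma \ref{lem_hom}(ii) gives the remaining claims.
\end{proof}

\subsection{The tilting complex}\label{sec_tilting}
Let $I=\{0,\dots,N-1\}$. For $(\ell,t)\in L_{d,n}\times I$ put
\[
X(\ell,t)=\nu^{-t}P_{r^t\ell}.
\]
We order the pairs totally by declaring $(\ell',t')\prec(\ell,t)$ if $t'>t$, or if $t'=t$ and $\Phi(r^t\ell')<\Phi(r^t\ell)$.

\begin{Def}
Let $c=(c_t)\in\mathbb R^I$. A \emph{$c$-selection} is a map $s\colon L_{d,n}\to I$ such that, for each $\ell$, the function $t\mapsto\Phi(r^t\ell)+c_t$ attains its minimum at $s(\ell)$. Ties may be broken arbitrarily. We write $\cE_s$ for the sequence of the objects $X(\ell,s(\ell))$, ordered by $\prec$.
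\end{Def}

\begin{Prop}\label{prop_selection}
For every $c$ and every $c$-selection $s$, the sequence $\cE_s$ is a full exceptional sequence in $\Db(A)$.
\end{Prop}
\begin{proof}
Each term satisfies $\Hom^*(X,X)=k$. Let $\ell\ne\ell'$, put $t=s(\ell)$ and $t'=s(\ell')$, and assume $(\ell',t')\prec(\ell,t)$. Suppose that $\Hom^*(X(\ell,t),X(\ell',t'))\ne0$.

If $t=t'$, then $r^t\ell\le r^t\ell'$, which contradicts $\Phi(r^t\ell')<\Phi(r^t\ell)$. If $t<t'$, write $r^t\ell=uv$ with $|u|=t'-t$, so that $r^{t'}\ell=vu$. Lemma \ref{lem_hom}(i) gives $r^{t'}\ell'=v'u'$ with $u'\le u$ and $v\le v'$, and then $r^t\ell'=u'v'$. Since $s$ is a $c$-selection,
\[
\delta(u,v)\le c_{t'}-c_t\le\delta(u',v').
\]
Lemma \ref{lem_delta} forces $uv=u'v'$, that is, $\ell=\ell'$. This contradiction shows that $\cE_s$ is exceptional.

Fix $c$. Any two $c$-selections are joined by a chain of $c$-selections in which one value changes at a time. By Lemma \ref{lem_exc}(iii), either all $c$-selections give full sequences or none does. Call $c$ \emph{good} in the first case.

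The set $L_{d,n}\times I$ is finite, and strict inequalities persist under small perturbations. So for $c'$ close to $c$, every $c'$-selection is a $c$-selection, and $c'$ is good if and only if $c$ is. Hence the good points form an open and closed subset of $\mathbb R^I$. This subset is nonempty: if $c_0=0$ and the other $c_t$ are large, then $s=0$ and $\cE_s$ consists of the indecomposable projective modules. As $\mathbb R^I$ is connected, every $c$ is good.
\end{proof}

\begin{Prop}\label{prop_tilting}
The object $T$ of Theorem \ref{thm_main} is a tilting complex. For two of its summands, $\Hom^*(\nu^{-t}P_\ell,\nu^{-t'}P_{\ell'})=0$ unless $t-t'\in\{0,1\}$.
\end{Prop}
\begin{proof}
Let $s(\ell)$ be the least $t\ge0$ such that $r^t\ell$ is minimal. This is a $0$-selection, and the terms of $\cE_s$ are exactly the indecomposable summands of $T$. So $T$ generates $\Db(A)$.

Consider $\Hom^*(\nu^{-t}P_\ell,\nu^{-t'}P_{\ell'})$ for two summands. If $t<t'$, then $0<t'-t<o(\ell')$, and the space vanishes by Proposition \ref{prop_minimal}. If $t\ge t'+2$, the space is dual to $\Hom^*(\nu^{t-t'-1}P_{\ell'},P_\ell)$, which vanishes because $0<t-t'-1<o(\ell)$. For $t=t'$ and $t=t'+1$ the space is $\Hom(P_\ell,P_{\ell'})$ and $D\Hom(P_{\ell'},P_\ell)$ respectively, in degree zero.
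\end{proof}

\subsection{Endomorphism algebras}\label{sec_endo}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The complex $T$ is tilting by Proposition \ref{prop_tilting}. The two identifications at the end of its proof are natural in $P_\ell$ and $P_{\ell'}$, and all other morphism spaces between summands vanish. This gives (i).

The indecomposable summands of $\nu T$ are the $\nu P_\ell$ with $\ell\in\Min_{d,n}$, together with some summands of $T$. Hence for $j>0$,
\[
\Ext_B^j(DB,B)\cong\Hom(\nu T,T[j])\cong\bigoplus_{\ell,\ell'\in\Min_{d,n}}\ \bigoplus_{t=1}^{o(\ell')}\Hom(\nu^tP_\ell,P_{\ell'}[j]).
\]
By Proposition \ref{prop_minimal}, the terms with $t<N$ contribute one dimension for each periodic minimal path $\ell$, in degree $nd\cdot o(\ell)/N$. The orbits of size $N/e$ consist of the $e$-th powers of the non-periodic words in $L_{d/e,n/e}$. So they exist only for $e\mid\gcd(n,d)$, and then there are $\Ly(d/e,n/e)\ge1$ of them.

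The terms with $t=N$ are $\Hom(P_\ell,\nu P_{\ell'}[j-nd])$, by Proposition \ref{prop_A}(iv). They vanish for $j\ne nd$, and the one with $j=nd$ and $\ell=\ell'=0^d1^n$ is nonzero. This proves (iii). Together with \eqref{eq_gldim} and Proposition \ref{prop_known}(i), it also proves (ii).

If $\gcd(n,d)>1$, then by (iii) no $nd$-cluster tilting subcategory of $B$-modules can contain $B\oplus DB$, so there is none. If $\gcd(n,d)=1$, then every indecomposable summand of $T$ outside $\add\nu T$ has the form $\nu^{1-N}P_\ell$. The functor $\nu_{nd}^{-1}\cong\nu^N$ sends it to $\nu P_\ell\in\add\nu T$. Now Proposition \ref{prop_known}(iii) gives (iv).
\end{proof}

\begin{Eg}
For $n=d=2$ the minimal paths are $0011$ and $0101$, with orbits of sizes $4$ and $2$. Writing $P=P_{0011}$ and $Q=P_{0101}$, the summands of $T$ form a chain
\[
\nu^{-3}P\to\nu^{-2}P\to\nu^{-1}P\to\nu^{-1}Q\to P\to Q.
\]
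Number them $1,\dots,6$. Then $B$ is the Nakayama algebra in which the paths from $1$ to $3$, from $2$ to $4$ and from $3$ to $6$ are zero.

For $n=d=4$ there are eight orbits of size $8$, one of size $4$ and one of size $2$. So $T$ retains $70$ of the $8\cdot14$ objects $\nu^{-t}P_\ell$ with $\ell$ a Dyck path and $t\in I$.
\end{Eg}

\subsection{The residual category}\label{sec_residual}

\begin{proof}[Proof of Theorem \ref{thm_residual}]
(i) The object $T'=\bigoplus_{t\in I}\nu^{-t}P'$ is a summand of $T$. Its endomorphism algebra is $C^{(N)}$, which has finite global dimension because its quiver is acyclic. So $\thick T'\simeq\Db(C^{(N)})$. This subcategory is generated by an exceptional sequence, and $\rho$ is the number of periodic paths. It therefore suffices to show that $\mathcal Q=\Db(A)/\thick T'$ is generated by mutually orthogonal exceptional objects, one for each periodic path.

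For $\ell\in L_{d,n}$, the set $I(\ell)=\{t\in I\mid r^t\ell\text{ is minimal}\}$ is the intersection of $I$ with a residue class modulo $o(\ell)$. The $0$-selections are the maps with $s(\ell)\in I(\ell)$ for all $\ell$. For non-periodic paths there is no choice, and the corresponding terms of $\cE_s$ are the summands of $T'$. For periodic $\ell$ and $t\in I(\ell)$, let $R(\ell,t)$ be the image of $X(\ell,t)$ in $\mathcal Q$. By Proposition \ref{prop_selection} and Lemma \ref{lem_exc}(i), for every $0$-selection $s$ the objects $R(\ell,s(\ell))$, ordered by $\prec$, form a full exceptional sequence in $\mathcal Q$. A periodic path has $o(\ell)\le N/2$, so
\begin{equation}\label{eq_spread}
\min I(\ell)<N/2\qquad\text{and}\qquad\max I(\ell)-\min I(\ell)\ge N/2.
\end{equation}

We claim that $R(\ell,t)$ is independent of $t\in I(\ell)$ up to shift. Put $o=o(\ell)$ and suppose $t,t+o\in I(\ell)$. Let $\ell'\ne\ell$ be periodic, and let $w$ and $w'$ be the minimal rotations of $\ell$ and $\ell'$. Suppose that $t'\in I(\ell')$ satisfies
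\[
(\ell,t+o)\prec(\ell',t')\prec(\ell,t).
\]
Then $t\le t'\le t+o$. Moreover $t'=t$ requires $\Phi(w')<\Phi(w)$, while $t'=t+o$ requires $\Phi(w)<\Phi(w')$. So any two such $t'$ differ by less than $o\le N/2$. By \eqref{eq_spread}, we can choose $s(\ell')\in I(\ell')$ so that $(\ell',s(\ell'))$ does not lie between $(\ell,t+o)$ and $(\ell,t)$. Do this for every $\ell'$. The two choices $s(\ell)=t$ and $s(\ell)=t+o$ then give full exceptional sequences in $\mathcal Q$ which differ in a single position. The claim follows from Lemma \ref{lem_exc}(ii).

Let $R_\ell$ be any one of the $R(\ell,t)$. These objects are exceptional and generate $\mathcal Q$. Given periodic paths $\ell\ne\ell'$, choose $s(\ell)=\min I(\ell)$ and $s(\ell')=\max I(\ell')$. By \eqref{eq_spread} we have $(\ell',s(\ell'))\prec(\ell,s(\ell))$, and hence $\Hom^*_{\mathcal Q}(R_\ell,R_{\ell'})=0$.

(ii) Suppose that $P_{uv}$ and $P_{vu}$ are summands of $Q$, possibly equal, with $u$ and $v$ nonempty. By symmetry we may assume $|u|_1>0$. Lemma \ref{lem_hom}(ii) gives $\Hom(\nu^{|u|+1}P_{uv},\nu P_{vu}[d|u|_1])\ne0$, contrary to the hypothesis. So $Q$ involves no periodic path and at most one path from each orbit, and $|Q|\le\Ly(d,n)$. If $S$ is tilting, then $\binom Nd=|S|\le N\Ly(d,n)$. Thus there are no periodic paths, which means $\gcd(n,d)=1$. The converse is contained in Theorem \ref{thm_main}.
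\end{proof}

\subsection{Obstructions}\label{sec_obstruction}

\begin{proof}[Proof of Theorem \ref{thm_obstruction}]
(i) Let $\cV$ be $m\Z$-cluster tilting. It is stable under $\nu$, hence under $[nd]$, so $m\mid nd$. Now let $n$ and $d$ be even, and put
\[
\beta(X,Y)=\dim\Hom^*(\nu^{N/2}X,Y)\bmod2.
\]
Modulo $2$, the total dimension agrees with the Euler characteristic, so $\beta$ is a bilinear form on $K_0(\Db(A))$. Serre duality and Proposition \ref{prop_A}(iv) give
\[
\Hom(\nu^{N/2}X,Y[j])\cong D\Hom(\nu^{N/2}Y,X[nd-j]).
\]
Hence $\beta$ is symmetric, and $X\mapsto\beta(X,X)$ is a group homomorphism to $\Z/2\Z$. For $X=Y$ the contributions of the degrees $j$ and $nd-j$ cancel unless they coincide, so
\[
\beta(X,X)=\dim\Hom(\nu^{N/2}X,X[nd/2])\bmod2.
\]
If $m$ does not divide $nd/2$, this vanishes for all $X\in\cV$. The classes of these objects generate $K_0(\Db(A))$, so it vanishes for all $X$. But Lemma \ref{lem_hom}(ii) gives $\beta(P_{uu},P_{uu})=1$ for $u\in L_{d/2,n/2}$, a contradiction.

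(ii) By Proposition \ref{prop_known}(ii), $\Db(A)$ has an $nd\Z$-cluster tilting subcategory whose indecomposables form $\binom Nd$ orbits under $\nu_{nd}\cong\nu^{-N}$. By (i), $\gcd(n,d)$ is odd. The group $\Z$ acts on these indecomposables through $\nu$, and the action is free because $\nu^{N+1}$ is a nonzero shift. So each $\nu$-orbit splits into $N$ orbits under $\nu_{nd}$, and $N$ divides $\binom Nd$.

(iii) The coprime case is Theorem \ref{thm_main}(iv). Let $\gcd(n,d)>1$. If $n$ or $d$ is a power of $2$, then $\gcd(n,d)$ is even. If $n$ or $d$ is a prime $p$, then $p\mid N$ and $\binom Nd=\frac Np\binom{N-1}{p-1}$ with $\binom{N-1}{p-1}\equiv1\pmod p$, so $N$ does not divide $\binom Nd$. In both cases (ii) applies.
\end{proof}

\begin{Rem}
The regular module of any $N$-replicated algebra has the form $\bigoplus_{i=0}^{N-1}\nu^iX$. If such an algebra is derived equivalent to $A$, then it is $nd$-representation finite by \cite[Theorem 3.6]{Xin25}. So when the conditions in Theorem \ref{thm_obstruction}(ii) fail, $A$ is not derived equivalent to any $(n+d)$-replicated algebra.
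\end{Rem}

\section{$2d$-representation finite algebras}\label{sec_2d}

Throughout this section $H=n+2d+2$.

\subsection{Invariant triangulations of cyclic polytopes}
We realize the cyclic polytope $C(H,2d)$ in $\mathbb C^d=\mathbb R^{2d}$, with vertices $(\zeta^j,\zeta^{2j},\dots,\zeta^{dj})$ for $j\in\Z/H\Z$, where $\zeta=\exp(2\pi i/H)$. This configuration is projectively equivalent to one on the usual moment curve and has the same triangulations. Any $2d+1$ vertices are affinely independent. The rotation group $\Z/H\Z$ acts linearly, and it acts freely on the vertices. Subdivisions are not allowed to use new vertices.

\begin{Prop}\label{prop_invariant}
Let $G\subset\Z/H\Z$ be a subgroup. Then $C(H,2d)$ has a $G$-invariant triangulation if and only if
\begin{equation}\label{eq_condition}
e\,(2\lfloor d/e\rfloor+1)\le2d+1\qquad\text{for every divisor $e$ of $|G|$.}
\end{equation}
\end{Prop}
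\begin{proof}
Let $G_e\subset G$ be the subgroup of order $e$. Its fixed space $F_e$ is spanned by the complex coordinates whose index is divisible by $e$, so $\dim_{\mathbb R}F_e=2\lfloor d/e\rfloor$.

Suppose that an invariant triangulation exists. The origin is the barycentre of the vertices, so $F_e$ meets the interior of the polytope. Each point of $F_e\cap C(H,2d)$ lies in the relative interior of a unique simplex of the triangulation, and this simplex is $G_e$-invariant. So some $G_e$-invariant simplex has a fixed set of dimension $2\lfloor d/e\rfloor$. Its vertices then form $2\lfloor d/e\rfloor+1$ orbits, each of size $e$. A simplex has at most $2d+1$ vertices, which gives \eqref{eq_condition}.

Conversely, assume \eqref{eq_condition}. Among the $G$-invariant polyhedral subdivisions, which include the trivial one, choose one with the largest number of maximal cells. Suppose that a maximal cell has a vertex set $Z$ with $|Z|>2d+1$, and let $G_e$ be its stabilizer. The $G_e$-invariant functions $Z\to\mathbb R$ form a space of dimension $|Z|/e$. Since $Z$ spans $\mathbb R^{2d}$ affinely, those which are restrictions of affine functions form a subspace of dimension $2\lfloor d/e\rfloor+1$. This is less than $|Z|/e$ by \eqref{eq_condition}.

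Take an invariant function which is not affine, lift $Z$ by it, and project the lower faces of the convex hull. We obtain a $G_e$-invariant subdivision of the cell with at least two maximal cells. Transport it by $G$ to the other cells in the orbit. All proper faces of cells are simplices, so they are not subdivided and the pieces fit together. The result is a $G$-invariant subdivision with more maximal cells, a contradiction.
\end{proof}

An \emph{internal simplex} is a $(d+1)$-subset of $\Z/H\Z$ without two consecutive elements. Two internal simplices \emph{intertwine} if they are disjoint and their elements alternate around the circle.

\begin{Thm}[{\cite[Theorems 2.3, 2.4 and 4.1]{OT12}, \cite[Theorem 1.1]{Ram97}}]\label{thm_OT}
Taking internal simplices is a bijection from the triangulations of $C(H,2d)$ to the sets of $\binom{H-d-2}{d}=\binom Nd$ pairwise non-intertwining internal simplices. Any two triangulations are connected by bistellar flips, and a flip replaces exactly one internal simplex.
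\end{Thm}

The count $\binom{H-d-1}{d}$ in \cite{OT12} includes $\binom{H-d-2}{d-1}$ boundary simplices. These belong to every triangulation and intertwine nothing, so we have left them out.

\subsection{From triangulations to cluster tilting subcategories}
Let $p\in L_{d+1,n}$ have its zeros at $x_0<\dots<x_d$. Extend these numbers to a sequence indexed by $\Z$ through $x_{i+d+1}=x_i+N+1$, and attach the sequence $(x_{i+j})_i$ to $M_p[jd]$. This is a bijection between the indecomposables of $\cU$ and the strictly increasing integer sequences with this periodicity. We write $U(x)$ for the object attached to $x$.

\begin{Lem}\label{lem_sequences}
We have $U(x)[d]\cong U((x_{i+1})_i)$ and $\nu U(x)\cong U((x_{i+1}-1)_i)$. Moreover $\Hom(U(x),U(y))\cong k$ if $x_i\le y_i<x_{i+1}$ for all $i$, and it is zero otherwise.
\end{Lem}
\begin{proof}
The formulas restate the definition and Proposition \ref{prop_A}(iii). For the last claim we may assume that $U(x)$ is a module, that is, $x_{-1}\le0<x_0$. The inequalities imply $y_{-2}\le0<y_0$, so $U(y)$ has the form $M_q$ or $M_q[d]$. The existence of a nonzero morphism implies the same. In these two cases the claim is part (i) and part (ii) of Proposition \ref{prop_A} respectively.
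\end{proof}

Define the \emph{height} by $h(U(x))=x_0+\dots+x_d$. Only finitely many indecomposables have a given height. The functors $\nu$, $\nu_{2d}^{-1}$ and $[2d]$ raise the height by $n$, $H$ and $H+n$ respectively. For indecomposables $X,Y\in\cU$, Lemma \ref{lem_sequences} gives
\begin{equation}\label{eq_height}
\Hom(X,Y)\ne0\quad\Longrightarrow\quad0\le h(Y)-h(X)\le n,
\end{equation}
and a nonzero radical morphism strictly raises the height.

We use the labelling of \cite[Section 6]{OT12}. Put $z_i=x_i+i$, so that $z_{i+1}\ge z_i+2$ and $z_{i+d+1}=z_i+H$. The \emph{label} of $U(x)$ is the internal simplex $\{z_i\bmod H\}$. Lemma \ref{lem_sequences} has the following consequences.
\begin{itemize}
\item[(a)] $\nu_{2d}$ replaces $(z_i)_i$ by $(z_{i-1})_i$. So labels identify the $\nu_{2d}$-orbits of indecomposables in $\cU$ with the internal simplices.
\item[(b)] $\nu$ rotates labels by $-2$.
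\item[(c)] If $y$ has associated sequence $z'$, then $\Hom(U(x),U(y)[d])\ne0$ if and only if $z_i'<z_i<z'_{i+1}$ for all $i$. So there is a nonzero morphism of degree $d$ between two $\nu_{2d}$-orbits if and only if their labels intertwine.
\end{itemize}

For a triangulation $\Delta$, let $\cV_\Delta\subset\cU$ be the additive closure of the objects whose labels belong to $\Delta$. The next statement is a derived version of the correspondence in \cite[Section 6]{OT12}, in the rotation invariant case. We include a direct proof.

\begin{Prop}\label{prop_triangulation}
If $\Delta$ is invariant under rotation by $2$, then $\cV_\Delta$ is a $2d\Z$-cluster tilting subcategory of $\Db(A)$.
\end{Prop}
\begin{proof}
First let $\Delta$ be any triangulation. Let $T_\Delta$ be the sum of the $U(x)\in\cV_\Delta$ with $1\le z_0$ and $z_d\le H$. It contains one object from each $\nu_{2d}$-orbit. For two summands $U(x)$ and $U(y)$ we have
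\begin{equation}\label{eq_window}
\max(x_d,y_d)\le N+2\le\min(x_{d+1},y_{d+1}).
\end{equation}
Morphisms between objects of $\cU$ have degree divisible by $d$. Suppose that $\Hom(U(x),U(y)[jd])\ne0$, that is, $x_i\le y_{i+j}<x_{i+1}$ for all $i$. By (c), $j\ne1$. If $j\ge2$ then $y_{d+1}<x_d$, and if $j\le-2$ then $x_{d+1}<y_d$. Both contradict \eqref{eq_window}. Thus $j\in\{-1,0\}$. It follows that $h(U(x))\le h(U(y))$, with equality only if $j=0$ and $x=y$. So the summands of $T_\Delta$, ordered by height, form an exceptional sequence.

The labels of the indecomposable projective modules all contain $1$. By Theorem \ref{thm_OT} they come from a triangulation $\Delta_0$, and $T_{\Delta_0}=A$. Connecting $\Delta$ to $\Delta_0$ by flips and using Lemma \ref{lem_exc}(iii), we see that $T_\Delta$ generates $\Db(A)$.

Now let $\Delta$ be invariant. By (a) and (b), $\cV_\Delta$ is stable under $\nu_{2d}$ and $\nu$, and hence under $[2d]$. With (c), this gives $\Hom(\cV_\Delta,\cV_\Delta[j])=0$ unless $2d\mid j$. In particular the case $j=-1$ above does not occur, and $T_\Delta$ is tilting. The argument excluding $j\ge2$ also applies with $\nu_{2d}U(x)$ in place of $U(x)$, since $\nu_{2d}$ decreases $x_d$. Therefore $\Hom(\nu T_\Delta,T_\Delta[j])=0$ for all $j>2d$. By \eqref{eq_gldim} and Proposition \ref{prop_known}(i), $\cV_\Delta=\cU_{2d}(T_\Delta)$ is $2d$-cluster tilting.
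\end{proof}

\subsection{The tilting complex}

\begin{Prop}\label{prop_slice}
Let $\cV\subset\cU$ be a $2d\Z$-cluster tilting subcategory of $\Db(A)$, and let $S$ be the sum of its indecomposables $X$ with $0\le h(X)<H$. Then $S$ is a tilting complex, and $\End(S)$ is $2$-subhomogeneous $2d$-representation finite.
\end{Prop}
\begin{proof}
Let $X$ and $Y$ be indecomposable summands of $S$, so that $|h(Y)-h(X)|<H$. If $\Hom(X,Y[2dj])\ne0$, then \eqref{eq_height} gives $0\le h(Y)-h(X)+j(H+n)\le n$, which forces $j=0$. Morphisms of degree not divisible by $2d$ vanish on $\cV$.

By Lemma \ref{lem_AR}, an indecomposable of $\cV$ of height $a$ lies in the thick subcategory generated by those with heights in $[a-H,a)$. It also lies in the one generated by those with heights in $(a,a+H]$. Induction upwards and downwards gives $\cV\subset\thick S$. So $S$ is tilting.

If $\Hom(\nu X,Y[2dj])\ne0$, then \eqref{eq_height} gives $j(H+n)<H+2n$, so $j\le1$. Thus $\gldim\End(S)\le2d$. The summands of $\nu S$ are the indecomposables of $\cV$ with heights in $[n,H+n)$. So $X\notin\add\nu S$ means $0\le h(X)<n$, and then $\nu_{2d}^{-1}X\in\add\nu S$. Every $\nu$-orbit in $\cV$ contains such an $X$, and
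\[
\Hom(\nu_{2d}^{-1}X,X[2d])\cong\Hom(X,\nu X)\ne0.
\]
Hence the global dimension is exactly $2d$, and Proposition \ref{prop_known}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_2d}]
Suppose first that $n$ is even, and let $G$ be generated by the rotation by $2$. Its order is $d+1+n/2$. Let $e$ divide this order, and let $a$ and $b$ be the remainders of $d$ and $n/2$ modulo $e$. Then $a+b=e-1$. The inequality in \eqref{eq_condition} reads $e\le2a+1$. This is equivalent to $2b<e$, and so to $\lfloor n/e\rfloor$ being even. By Proposition \ref{prop_invariant}, condition (iii) therefore says that $n$ is even and that $C(H,2d)$ has a triangulation invariant under rotation by $2$.

Now (iii) implies (i) by Proposition \ref{prop_triangulation}. Proposition \ref{prop_slice} shows that (i) implies (ii), with a $2$-subhomogeneous algebra.

Assume (ii), with tilting complex $S$. By Proposition \ref{prop_known}(ii), $\cU_{2d}(S)\subset\cU$ is $2d\Z$-cluster tilting and has $\binom Nd$ orbits under $\nu_{2d}$. Theorem \ref{thm_obstruction}(i) shows that $n$ is even. By (a), (c) and Theorem \ref{thm_OT}, the labels of these orbits are the internal simplices of a unique triangulation. By (b), this triangulation is invariant under rotation by $2$. So (iii) holds.
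\end{proof}

\begin{Cor}
Let $n\ge4$ be even.
\begin{itemize}
\item[(i)] If $d\equiv-n/2\pmod{n!}$, then $\gcd(n,d)>1$ and $A_{n+1}^d$ is derived equivalent to a $2$-subhomogeneous $2d$-representation finite algebra.
\item[(ii)] If $d$ is even and not divisible by $3$, then $2d$ is the largest $m$ such that $A_5^d$ is derived equivalent to an $m$-representation finite algebra. In particular, the bound $nd/2$ in Theorem \ref{thm_obstruction}{\rm(i)} is attained infinitely often.
\end{itemize}
\end{Cor}
\begin{proof}
In (i), $n/2$ divides both $n$ and $d$. In both parts, with $n=4$ in (ii), every divisor $e>1$ of $d+1+n/2$ exceeds $n$. So Theorem \ref{thm_2d} applies. The upper bound in (ii) follows from Proposition \ref{prop_known}(ii) and Theorem \ref{thm_obstruction}(i).
\end{proof}

\begin{Rem}
The algebras $A_{n+1}^d$ and $A_{d+1}^n$ are derived equivalent \cite{DJL21}. Exchanging $n$ and $d$ in Theorem \ref{thm_2d}(iii) therefore gives a sufficient condition for $A_{n+1}^d$ to be derived equivalent to a $2n$-representation finite algebra. We do not know in general which other divisors $m$ of $nd$ occur.
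\end{Rem}

\begin{thebibliography}{DJL21}

\bibitem[Bon89]{Bon89} {\sc A. I. Bondal}, Representations of associative algebras and coherent sheaves, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{53} (1989) 25--44.

\bibitem[CIM26]{CIM26} {\sc A. Chan}, {\sc O. Iyama} and {\sc R. Marczinzik}, Fractionally Calabi--Yau algebras and cluster tilting, \emph{arXiv:2604.19582}.

\bibitem[DJL21]{DJL21} {\sc T. Dyckerhoff}, {\sc G. Jasso} and {\sc Y. Lekili}, The symplectic geometry of higher Auslander algebras: Symmetric products of disks, \emph{Forum Math. Sigma} \textbf{9} (2021) e10.

\bibitem[Fon13]{Fon13} {\sc A. Fonarev}, Minimal Lefschetz decompositions of the derived categories for Grassmannians, \emph{Izv. Math.} \textbf{77} (2013) 1044--1065, arXiv:1108.2292.

\bibitem[IO11]{IO11} {\sc O. Iyama} and {\sc S. Oppermann}, $n$-representation-finite algebras and $n$-APR tilting, \emph{Trans. Amer. Math. Soc.} \textbf{363} (2011) 6575--6614.

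\bibitem[IY08]{IY08} {\sc O. Iyama} and {\sc Y. Yoshino}, Mutation in triangulated categories and rigid Cohen--Macaulay modules, \emph{Invent. Math.} \textbf{172} (2008) 117--168.

\bibitem[Iya11]{Iya11} {\sc O. Iyama}, Cluster tilting for higher Auslander algebras, \emph{Adv. Math.} \textbf{226} (2011) 1--61.

\bibitem[KS20]{KS20} {\sc A. Kuznetsov} and {\sc M. Smirnov}, On residual categories for Grassmannians, \emph{Proc. Lond. Math. Soc.} \textbf{120} (2020) 617--641, arXiv:1802.08097.

\bibitem[OT12]{OT12} {\sc S. Oppermann} and {\sc H. Thomas}, Higher-dimensional cluster combinatorics and representation theory, \emph{J. Eur. Math. Soc.} \textbf{14} (2012) 1679--1737.

\bibitem[Pan26]{Pan26} {\sc S. Pan}, Relative tilting, interlacing categories and rational Dyck posets, \emph{arXiv:2608.06696}.

\bibitem[Ram97]{Ram97} {\sc J. Rambau}, Triangulations of cyclic polytopes and higher Bruhat orders, \emph{Mathematika} \textbf{44} (1997) 162--194.

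\bibitem[Ric89]{Ric89} {\sc J. Rickard}, Morita theory for derived categories, \emph{J. Lond. Math. Soc.} \textbf{39} (1989) 436--456.

\bibitem[Xin25]{Xin25} {\sc W. Xing}, Replicated algebras derived equivalent to higher Auslander algebras of type $\mathbb{A}$, \emph{arXiv:2511.22655}.

\end{thebibliography}

\end{document}
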